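\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rhob}{\overline{\rho}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{Constructing rational pure $p$-adic Galois representations by averaging two lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and sketch of the proof}

The Galois representation on the $k$th $p$-adic cohomology group of a smooth
projective variety over $\Q$ is {\it rational} and {\it pure of weight $k$}: at
almost every prime $r$ the characteristic polynomial of Frobenius has rational
coefficients, and its roots have absolute value $r^{k/2}$. Khare, Larsen and
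Ramakrishna [KLR] showed that these properties are no sign of a geometric origin
once infinitely many primes may ramify. They constructed rational pure lifts of
two-dimensional mod $p$ representations with large image, odd or even. This paper
gives a short proof of their theorem. The only global results it uses are
Cebotarev's theorem and Poitou--Tate duality.

As in Ramakrishna's papers [R1] and [R2], one lifts by one power of $p$ at a time.
At each stage a provisional lift is corrected by a global cohomology class $f$, so
that it behaves as prescribed at a growing finite set of primes. In general $f$ has
to ramify at a new prime $q$, and the corrected representation then lifts further
at $q$ only if $f$ takes the right value at Frobenius. Since $f$ depends on $q$,
Cebotarev's theorem gives no control of this value. That is the essential
difficulty.

In [KLR] it is overcome with three layers of auxiliary primes. The first kills two
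Tate--Shafarevich groups, and the second makes a restriction map bijective. The
third repairs each prime of the second by means of one or two further primes. These
are found using auxiliary classes in the dual module, global reciprocity, the linear
disjointness of infinitely many fields, and a limiting argument with upper
densities. This `doubling method' was taken up by Hamblen and Ramakrishna [HR].
Fakhruddin, Khare and Patrikis extended it to reductive groups ([FKP1], Section 5 and
Theorem B) and then streamlined it ([FKP2], Section 3), keeping the dual classes and
the disjointness arguments. A recent preprint of Luo [L] constructs finitely
ramified lifts of arbitrary residual representations, after extending the
coefficients. Its theorem does not assert rationality or purity.

The proof below replaces the three layers by $p+1$ applications of a single
proposition. It gives the following statement, in which $G=Gal(\overline{\Q}/\Q)$,
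$\epsilon$ is the $p$-adic cyclotomic character and $\chi$ is its reduction mod $p$.

\vskip1em\noindent
{\bf Main Theorem } {\em Suppose $p\geq5$ and $k\geq1$. Every continuous
$\rhob:G\rightarrow GL_2(\F_p)$ with determinant $\chi^k$ and image containing
$SL_2(\F_p)$ has a continuous lift $\rho:G\rightarrow GL_2(\Z_p)$ such that
\begin{itemize}
\item $\rho$ is potentially semistable at $p$,
\item only $O(\log x)$ primes below $x$ ramify in $\rho$, so the unramified primes
have density $1$,
\item with finitely many exceptions, the characteristic polynomial of Frobenius at
an unramified prime lies in $\Z[x]$ and is pure of weight $k$.
\end{itemize}}

\noindent
Remarks: 1) This contains the Main Theorem of [KLR], which assumes in addition that
$k\leq p-1$, and that $\rhob$ is surjective if $p=5$.
\newline\noindent
2) No result of [KLR] or of its successors is used.

\vskip1em\noindent
{\bf Sketch of proof of Main Theorem:}
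Let $\rho_m$ be a lift mod $p^m$. Duality shows that finitely many local lifts mod
$p^{m+1}$ can be realised globally at the cost of one new ramified prime $q$.
Moreover, Frobenius at $q$ can be made to imitate a given element of $G$ in all the
lifts constructed earlier (Proposition~\ref{one}). The new lift extends to $\Z_p$
locally at $q$ if its trace at Frobenius has a certain value. Call the error in this
trace the {\it defect}. We cannot predict the defect, but it has only $p$ possible
values, and we can prepare for all of them.

Fix a reference prime $r$. For each possible value $a$, construct a lift $\pi_a$ that
is unramified with defect $a$ at $r$. It has some defect $b_a$ at its own new prime
$q_a$. Then construct one more lift $\pi$, which has defect $-b_a$ at every $q_a$ and
whose new prime $q$ imitates $r$. Thus $\pi_a$ has defect $a$ at $q$. The defect of
$\pi$ at $q$ is $-a$ for some $a$, and for that $a$ the average
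$\frac12(\pi+\pi_a)$ has defect zero at both of its new primes
(Proposition~\ref{two}). Iterating this step proves the theorem.

The idea of playing two new primes against each other is taken from [KLR]. As is
noted there, it has a precursor in the proof of Shafarevich's theorem on solvable
groups. In the account of Schmidt and Wingberg ([SW], Theorem 13), which follows
Shafarevich, one adds two classes. Each has half the desired local components and
one extra ramified prime, and the later class is prescribed at the conjugates of the
earlier prime. The pair is found by the pigeonhole principle and the product
formula. Proposition~\ref{one} and the averaging are modelled on that argument.
What appears to be new is the use of the reference prime and the $p$ lifts $\pi_a$,
which makes a search for the pair unnecessary.

The last section supplies the local lifts with which the construction starts. In
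[KLR] these are quoted from [R2].

\section{The main result}

\subsection{The toolbox}

\noindent
Throughout, $\rhob$ is as in the Main Theorem. We begin with conventions and some
standard observations.
\newline\noindent
1) For a prime $v$ we write $G_v\supset I_v$ for decomposition and inertia groups and
$\sigma_v\in G_v$ for a Frobenius element. By Cebotarev's theorem, a nonempty open
subset of $G$ contains $\sigma_v$ for infinitely many $v$, if $G_v$ is suitably chosen.
When a prime is obtained in this way we keep these choices of $G_v$ and $\sigma_v$. For
a finite set $S$ of primes, $G_S$ is the Galois group of the maximal extension of $\Q$
unramified outside $S\cup\{\infty\}$. As $p$ is odd, the real place contributes no
cohomology and is ignored.
\newline\noindent
2) Let $M=Ad^0\rhob$ be the module of trace zero matrices and let $M^*=Hom(M,\mu_p)$.
Fixing a generator of $\mu_p$, we view $M^*$ as the space of linear forms on $M$, with
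$(\gamma u)(x)=\chi(\gamma)u(\gamma^{-1}x)$. Both modules are irreducible, because
$SL_2(\F_p)$ acts irreducibly on $M$.
\newline\noindent
3) {\it All lifts, local or global, are continuous and have determinant $\epsilon^k$.}
An unramified local lift can always be lifted further, by lifting the image of
Frobenius. Let $\rho_m$ be a lift of $\rhob|_\Gamma$ to $\Z/p^m\Z$, where $\Gamma$ is $G$
or $G_v$. The obstruction to lifting $\rho_m$ to $\Z/p^{m+1}\Z$ is a class in
$H^2(\Gamma,M)$, compatible with restriction. If $\pi$ is one such lift, the others are
the maps $\pi'=(1+p^mf)\pi$ with $f:\Gamma\rightarrow M$ a cocycle. We write
$\pi\sim\pi'$ if $f$ is a coboundary, in which case $\pi$ and $\pi'$ are conjugate. The
entrywise average
\begin{equation}\label{average}
\tfrac12(\pi+\pi')=(1+p^mf/2)\,\pi
\end{equation}
is again a lift of $\rho_m$.
\newline\noindent
4) For every $X\in GL_2(\F_p)$ of determinant $4^k$ there is a $\gamma\in G$ with
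$\chi(\gamma)=4$ and $\rhob(\gamma)=X$. Indeed $\chi$ is surjective, and
$\rhob(\ker\chi)$ contains $SL_2(\F_p)$ because that group is perfect.

\vskip1em
{\it Until the end of this subsection we fix $m\geq1$ and a lift
$\rho_m:G\rightarrow GL_2(\Z/p^m\Z)$ of $\rhob$.} Let $\omega\in\Z_p$ be the
Teichm\"uller lift of $2$, and put
$$D=\begin{pmatrix}\omega^{k+1}&0\\0&\omega^{k-1}\end{pmatrix},\qquad
e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad A=p^m\Z/p^{m+1}\Z.$$
The diagonal entries of $D$ are distinct mod $p$, since their ratio is $4$ mod $p$. The
next definition is a variant of the notion of nice prime in [KLR], which goes back
to [R1].

\begin{definition}\label{nice}
An element $\gamma\in G$ is {\em nice} if
$$\rhob(\gamma)=D\bmod p,\qquad \tr\rho_m(\gamma)=\tr D\bmod p^m,\qquad
\epsilon(\gamma)\equiv\omega^2\bmod p^{m+1}.$$
A prime $q\neq p$ is {\em nice} if $\rho_m$ is unramified at $q$ and $\sigma_q$ is nice.
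The {\em defect} at a nice prime $q$ of a lift $\pi$ of $\rho_m$, or of
$\rho_m|_{G_q}$, to $\Z/p^{m+1}\Z$ is
$$d_q(\pi)=\tr\pi(\sigma_q)-\tr D\in A.$$
\end{definition}
Remarks: 1) There are infinitely many nice primes. To see this, take $\gamma$ with
$\chi(\gamma)=4$ and $\rhob(\gamma)=D\bmod p$. The matrix $\rho_m(\gamma)$ is
diagonalisable by Hensel's lemma, and the $p^m$th power of a $p$-adic unit is congruent
to its Teichm\"uller representative mod $p^{m+1}$. So $\gamma^{p^m}$ is nice, and the
nice elements form a nonempty open set. (The passage to a $p$-power is as in
Lemma 3.1 of [KLR2].)
\newline\noindent
2) At a nice prime $q$, every element of $A$ is the defect of an {\it unramified} lift of
$\rho_m|_{G_q}$. For if $x\in A$, multiplying the image of $\sigma_q$ by
${\rm diag}(1+x,1-x)$ preserves its determinant and adds $3\cdot2^{k-1}x$ to its trace.

\begin{lemma}\label{steinberg}
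Let $q$ be nice, and let $\pi$ be a lift of $\rho_m|_{G_q}$ to $\Z/p^{m+1}\Z$ with
$\pi(I_q)\subset1+Ae$ and $d_q(\pi)=0$. Then $\pi$ has a ramified lift to $\Z_p$.
\end{lemma}
Proof: As $\pi(I_q)$ is a $p$-group, $\pi$ factors through the quotient
$\Z_p\rtimes\widehat{\Z}$ of $G_q$ with generators $\tau$ and $\sigma_q$, where
$\sigma_q\tau\sigma_q^{-1}=\tau^q$. The matrix $\pi(\sigma_q)$ agrees with $D$ mod $p$, and
has the same trace and determinant as $D$ mod $p^{m+1}$. Its eigenvalues are distinct
mod $p$, so conjugation by a matrix congruent to $1$ mod $p$ makes it equal to $D$. This
conjugation does not change $\pi(\tau)$. Choose a nonzero $b\in p^m\Z_p$ with
$\pi(\tau)\equiv1+be$, and $s\in\Z_p$ with $s^2=q$ and $s\equiv\omega\bmod p^{m+1}$. Then
$$\sigma_q\mapsto\begin{pmatrix}s^{k+1}&0\\0&s^{k-1}\end{pmatrix},\qquad
\tau\mapsto\begin{pmatrix}1&b\\0&1\end{pmatrix}$$
respects the relation and defines the required lift.
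\hfill$\square$

\begin{fact}[Tate, Poitou]\label{duality}
(a) For a finite $\F_p[G_v]$-module $V$, with $V^*=Hom(V,\mu_p)$, cup product gives a
perfect pairing
$\langle\ ,\ \rangle_v:H^i(G_v,V)\times H^{2-i}(G_v,V^*)\rightarrow\F_p$. If $v\neq p$
and $V$ is unramified, the subspaces $H^1_{nr}$ of unramified classes are exact
annihilators of each other.
\newline\noindent
(b) The kernel of $H^2(G,M)\rightarrow\prod_vH^2(G_v,M)$ is dual to the kernel of
$H^1(G,M^*)\rightarrow\prod_vH^1(G_v,M^*)$.
\newline\noindent
(c) Let $T$ be a finite set of primes containing $p$ and those ramified in $\rhob$. Then
$H^1(G_T,M)$ and $H^1(G_T,M^*)$ are finite. Their images in
$\oplus_{v\in T}H^1(G_v,M)$ and $\oplus_{v\in T}H^1(G_v,M^*)$ are exact annihilators of
each other under $\sum_{v\in T}\langle\ ,\ \rangle_v$.
\end{fact}
Proof: See [Mi], Chapter I, 2.3, 2.6, 4.10 and 4.15.
\hfill$\square$

\vskip1em
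Let ${\cal F}$ be a finite, possibly empty, family of lifts of $\rho_m$ to
$\Z/p^{m+1}\Z$. Let $N$ be the intersection of the kernels of $\rho_m$, of
$\epsilon\bmod p^{m+1}$, and of the members of ${\cal F}$. It is an open normal subgroup
of $G$ that acts trivially on $M^*$. Hence a class $\phi\in H^1(G,M^*)$ restricts to a
$G$-equivariant homomorphism $N\rightarrow M^*$.

\begin{lemma}\label{onto}
If $\phi\in H^1(G,M^*)$ is nonzero, then $\phi(N)=M^*$.
\end{lemma}
Proof: We use the argument of Sah's lemma. Take $c_0$ with $\chi(c_0)=4$ and
$\rhob(c_0)$ equal to the scalar $2^k$, and put $c=c_0^{p^m}$. Since
$(1+pX)^{p^m}\equiv1\bmod p^{m+1}$ for any matrix $X$, the image of $c$ under $\rho_m$ and
under each member of ${\cal F}$ is scalar. So $c$ is central in $G/N$. It acts on $M^*$
as multiplication by $4$.

If $\phi(N)\neq M^*$, then $\phi(N)=0$ by irreducibility, and a cocycle representing
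$\phi$ factors through $G/N$. Expanding $\phi(c\gamma)=\phi(\gamma c)$ gives
$3\phi(\gamma)=(\gamma-1)\phi(c)$ for all $\gamma\in G$, so this cocycle is a coboundary.
\hfill$\square$

\begin{prop}\label{one}
Let $S$ be a finite set of primes containing $p$ and those ramified in $\rho_m$. For each
$v\in S$ let $\lambda_v$ be a lift of $\rho_m|_{G_v}$ to $\Z/p^{m+1}\Z$. Let $g\in G$ be
nice, and let ${\cal F}$ be as above. Then for infinitely many nice primes $q\notin S$
both of the following hold.
\begin{itemize}
\item Every member of ${\cal F}$ takes the same value at $\sigma_q$ as at $g$.
\item There is a lift $\pi$ of $\rho_m$ to $\Z/p^{m+1}\Z$, unramified outside
$S\cup\{q\}$, with $\pi|_{G_v}\sim\lambda_v$ for all $v\in S$ and
$\pi(I_q)\subset1+Ae$.
\end{itemize}
\end{prop}
Proof: By Lemma~\ref{onto} and Cebotarev's theorem, a nonzero class in $H^1(G,M^*)$ is
nonzero at some $\sigma_v\in N$, and so is nontrivial on $G_v$. Both kernels in
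Fact~\ref{duality}(b) therefore vanish. As $\rho_m$ lifts locally everywhere, it has a
global lift $\pi^\circ$ to $\Z/p^{m+1}\Z$. Add to $S$ the finitely many other primes at
which $\pi^\circ$ ramifies, choosing an unramified $\lambda_v$ at each. It is enough to
treat this larger $S$. For $v\in S$ write $\lambda_v=(1+p^mz_v)\pi^\circ|_{G_v}$, and put
$H=H^1(G_S,M^*)$.

We now choose $q$. Every $\gamma\in Ng$ is nice, so $\gamma e=\chi(\gamma)e$. It follows
that $((\gamma-1)u)(e)=0$ for all $u\in M^*$, and so $\phi(\gamma)(e)$ is well defined for
a class $\phi\in H$. Consider the condition
\begin{equation}\label{condition}
\phi(\gamma)(e)=-\sum_{v\in S}\langle z_v,\phi\rangle_v\qquad\mbox{for all }\phi\in H.
\end{equation}
For $h\in N$ we have $\phi(hg)(e)=\phi(h)(e)+\phi(g)(e)$. The homomorphism
$$N\rightarrow Hom(H,\F_p),\qquad h\mapsto\bigl(\phi\mapsto\phi(h)(e)\bigr),$$
is surjective, because by Lemma~\ref{onto} no nonzero $\phi$ annihilates its image. Hence
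(\ref{condition}) defines a nonempty open subset of $Ng$. Let $q\notin S$ be any of the
infinitely many primes with $\sigma_q$ in this subset. Then $q$ is nice and has the first
property.

The line $E=\F_pe\subset M$ is $G_q$-stable, and $G_q$ acts on it by $\chi$. So $E^*$ is
the trivial module $\F_p$, and the map $M^*\rightarrow E^*$ is evaluation at $e$. By
Fact~\ref{duality}(a), the linear form $\psi\mapsto\psi(\sigma_q)$ on $H^1(G_q,\F_p)$ is
given by pairing with a cocycle $z_q:G_q\rightarrow E$. Regarding $z_q$ as $M$-valued, we
get $\langle z_q,\phi\rangle_q=\phi(\sigma_q)(e)$. With $T=S\cup\{q\}$, condition
(\ref{condition}) now says that $(z_v)_{v\in T}$ annihilates $H$.

But $H$ consists of the classes in $H^1(G_T,M^*)$ that are unramified at $q$. By
Fact~\ref{duality}(a) and (c), its annihilator is the sum of $H^1_{nr}(G_q,M)$ and the
image of $H^1(G_T,M)$. So there is a cocycle $f:G_T\rightarrow M$ that is cohomologous to
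$z_v$ on $G_v$ for each $v\in S$, and equal to $z_q$ on $I_q$. Take
$\pi=(1+p^mf)\pi^\circ$.
\hfill$\square$

\vskip1em\noindent
Remark: Proposition~\ref{one} says nothing about $d_q(\pi)$, so Lemma~\ref{steinberg}
need not apply to $\pi$. The next proposition deals with this and is the heart of the
proof.

\begin{prop}\label{two}
Let $S$ and $(\lambda_v)_{v\in S}$ be as in Proposition~\ref{one}. There are distinct primes
$q,q'\notin S$ and a lift $\rho_{m+1}$ of $\rho_m$ to $\Z/p^{m+1}\Z$ such that
\begin{itemize}
\item $\rho_{m+1}$ is unramified outside $S\cup\{q,q'\}$,
\item $\rho_{m+1}|_{G_v}\sim\lambda_v$ for all $v\in S$,
\item the restrictions of $\rho_{m+1}$ to $G_q$ and $G_{q'}$ have ramified lifts to $\Z_p$.
\end{itemize}
\end{prop}
Proof: We apply Proposition~\ref{one} repeatedly, always with the given $\lambda_v$ for
$v\in S$. The other local lifts we prescribe exist by Remark 2) after
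Definition~\ref{nice}. Fix a nice prime $r\notin S$ and take $g=\sigma_r$.

For each $a\in A$, apply the proposition to $S\cup\{r\}$, with $\lambda_r$ unramified of
defect $a$ and with ${\cal F}$ empty. This gives a prime $q_a$ and a lift $\pi_a$,
unramified outside $S\cup\{q_a\}$, with $d_r(\pi_a)=a$. We take the $p$ primes $q_a$ to be
distinct, and put $b_a=d_{q_a}(\pi_a)$.

Now apply it to $S\cup\{q_a:a\in A\}$, with $\lambda_{q_a}$ unramified of defect $-b_a$
and with ${\cal F}=\{\pi_a:a\in A\}$. This gives a prime $q\neq r$ and a lift $\pi$,
unramified outside $S\cup\{q\}$. For every $a$ we have $d_{q_a}(\pi)=-b_a$ and
$d_q(\pi_a)=d_r(\pi_a)=a$.

Finally take $a=-d_q(\pi)$ and $q'=q_a$. The defects are then
\begin{center}
\begin{tabular}{c|c|c}
 & $d_{q'}$ & $d_q$\\
\hline
$\pi_a$ & $b_a$ & $a$\\
\hline
$\pi$ & $-b_a$ & $-a$
\end{tabular}
\end{center}
Put $\rho_{m+1}=\frac12(\pi+\pi_a)$. By (\ref{average}) it is a lift of $\rho_m$ with the
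first two properties. The trace is linear, so $\rho_{m+1}$ has defect $0$ at $q$ and at
$q'$. At each of these primes one of $\pi$, $\pi_a$ is unramified and the other maps
inertia into $1+Ae$, so $\rho_{m+1}$ maps inertia into $1+Ae$. Lemma~\ref{steinberg} gives
the third property.
\hfill$\square$

\subsection{Application to the Main Theorem}

Two local lemmas are needed. The first is proved in Section 3.

\begin{lemma}\label{local}
For every prime $v$, the representation $\rhob|_{G_v}$ has a lift to $\Z_p$. For $v=p$ it
has a potentially semistable one.
\end{lemma}

\begin{lemma}\label{trace}
Let $X\in GL_2(\Z_p)$ and $m\geq1$. There is a matrix congruent to $X$ mod $p^m$, with the
same determinant, whose trace is an integer in $[0,p^{2m})$.
\end{lemma}
Proof: Let $c$ be the lower left entry of $X$. If $p^{m+1}$ divides $c$, the upper left
entry is a unit, and we add $p^m$ times the first row to the second. So we may assume that
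$c$ has valuation at most $m$. Adding $y$ times the second row to the first, with
$y\in p^m\Z_p$, changes the trace by $yc$. This can be any element of $p^{2m}\Z_p$.
\hfill$\square$

\vskip1em
We construct by induction compatible lifts $\rho_m$ of $\rhob$ to $\Z/p^m\Z$, finite sets of
primes $S_1\subset S_2\subset\cdots$, and local lifts
$\Lambda_v:G_v\rightarrow GL_2(\Z_p)$ for $v\in S_m$, such that
\begin{itemize}
\item $S_m$ contains all primes up to $p^{4m}$ and all primes ramified in $\rho_m$,
\item for $v\in S_m$, some $GL_2(\Z_p)$-conjugate of $\Lambda_v$ lifts $\rho_m|_{G_v}$.
\end{itemize}
Once chosen, $\Lambda_v$ is never changed. Start with $\rho_1=\rhob$, any large enough
$S_1$, and the lifts of Lemma~\ref{local}, with $\Lambda_p$ potentially semistable.

Suppose stage $m$ has been reached. Let $R_m$ be the set of primes $r\leq p^{4(m+1)}$ that
are not in $S_m$. For $r\in R_m$, Lemma~\ref{trace} gives an unramified lift $\Lambda_r$ of
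$\rho_m|_{G_r}$ to $\Z_p$ in which Frobenius has characteristic polynomial
\begin{equation}\label{poly}
x^2-a_rx+r^k,\qquad a_r\in\Z,\quad 0\leq a_r<p^{2m}.
\end{equation}
Since $a_r^2<p^{4m}<r$, the discriminant is negative, and both roots have absolute value
$r^{k/2}$.

For $v\in S_m\cup R_m$, let $\lambda_v$ be the reduction mod $p^{m+1}$ of a conjugate of
$\Lambda_v$ that lifts $\rho_m|_{G_v}$. Proposition~\ref{two}, with $S=S_m\cup R_m$, gives
$\rho_{m+1}$, two primes $q,q'>p^{4(m+1)}$, and ramified lifts $\Lambda_q$ and
$\Lambda_{q'}$. With $S_{m+1}=S_m\cup R_m\cup\{q,q'\}$ we have reached stage $m+1$.

\vskip1em\noindent
Proof of the Main Theorem: Let $\rho$ be the inverse limit of the $\rho_m$. Every prime $v$
lies in $S_m$ for all large $m$. The matrices in $GL_2(\Z_p)$ that conjugate $\Lambda_v$ to
$\rho|_{G_v}$ mod $p^m$ form a decreasing sequence of nonempty compact sets, so
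$\rho|_{G_v}$ is conjugate to $\Lambda_v$. In particular $\rho|_{G_p}$ is potentially
semistable.

A prime outside the finite set $S_1$ either lies in some $R_m$ or is one of the two primes
added at some stage $m$. In the first case it is unramified, and its Frobenius has the
integral pure polynomial (\ref{poly}). In the second case it is ramified and exceeds
$p^{4(m+1)}$. There are only $O(\log x)$ primes of the second kind below $x$.
\hfill$\square$

\subsection{Some remarks}

\noindent
1) The local lifts at the primes of $S_1$ may be chosen freely, provided the one at $p$ is
potentially semistable. The bounds $p^{4m}$ may be replaced by any larger increasing
sequence, so the ramified primes can be made as sparse as one likes.
\newline\noindent
2) The exponent $2m$ in Lemma~\ref{trace} is needed. If $\rho_m(\sigma_r)=1$, then every
lift $X$ of this matrix has $\det(X-1)\equiv0\bmod p^{2m}$, which forces
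$a_r\equiv1+r^k\bmod p^{2m}$. The bounds in Section 2.2 of the arXiv version of [KLR]
assume that $a_r$ can be moved by any multiple of $p^m$. They should be enlarged to allow
for primes at which $\rhob(\sigma_r)$ is scalar. Nothing else in that proof is affected.
\newline\noindent
3) Each stage here adds two ramified primes, however many local conditions are imposed.
The argument does not show that one prime would do. The corresponding question is raised
before Proposition 10 of [KLR].

\section{Local lifts}

Lemma~\ref{local} is essentially known; see [R2]. We include a proof because we need
coefficients in $\Z_p$ and determinant exactly $\epsilon^k$. It uses the following
standard results.

\begin{fact}\label{hodge}
(a) For a finite extension $K$ of $\Q_p$ and integers $i>j$, every extension of $\Q_p(j)$
by $\Q_p(i)$ is a semistable representation of $G_K$.
\newline\noindent
(b) Let $K$ be the unramified quadratic extension of $\Q_p$, with ring of integers
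${\cal O}$. Let $\psi:G_K\rightarrow{\cal O}^\times$ be the Lubin--Tate character for the
uniformiser $p$. Then $\psi$ is $Gal(K/\Q_p)$-equivariant and has norm $\epsilon|_{G_K}$.
For $k\geq1$, the two-dimensional $\Q_p$-representation $K(\psi^k)$ is crystalline.
\end{fact}
Proof: For (a) see [PR]. In (b), $\psi$ corresponds under local reciprocity to the map
$p^nu\mapsto u^{-1}$, where $u\in{\cal O}^\times$, by [LT]. This gives the equivariance and
the norm. The representation $K(\psi)$ comes from a $p$-divisible group and so is
crystalline [F], and $K(\psi^k)$ is a quotient of its $k$th tensor power.
\hfill$\square$

\vskip1em\noindent
Proof of Lemma~\ref{local}: Denote Teichm\"uller lifts by brackets and write
$\epsilon=[\chi]\eta$. The character $\eta$ takes values in $1+p\Z_p$, where square roots
exist and are unique.

Suppose first that $\rhob|_{G_v}$ is reducible over $\F_p$, say an extension of
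$\overline\beta$ by $\overline\alpha$. It is enough to find lifts $\alpha,\beta$ of these
characters, with product $\epsilon^k$, for which
$$H^1(G_v,\Z_p(\alpha/\beta))\rightarrow H^1(G_v,\F_p(\overline\alpha/\overline\beta))$$
is surjective. If $\overline\alpha/\overline\beta\neq\chi$, take
$\alpha=[\overline\alpha]\eta^k$ and $\beta=[\overline\beta]$. Then
$H^2(G_v,\F_p(\overline\alpha/\overline\beta))=0$ by local duality, so cocycles lift from
each power of $p$ to the next. If $\overline\alpha/\overline\beta=\chi$, take
$\beta=[\overline\beta]\eta^{(k-1)/2}$ and $\alpha=\epsilon\beta$, and use Kummer theory. In
this second case $\chi^{k-1}=\overline\beta^2$ on $G_v$, so $k$ is odd if $v=p$. For $v=p$,
Fact~\ref{hodge}(a) applies over a finite extension in both cases, with $(i,j)=(k,0)$ and
$(i,j)=(\frac{k+1}2,\frac{k-1}2)$ respectively.

Now suppose that $\rhob|_{G_v}$ is irreducible over $\F_p$. Its image has order prime to
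$p$. Otherwise it would contain two transvections with different fixed lines, and these
generate $SL_2(\F_p)$, whereas $G_v$ is prosolvable. So the image lifts isomorphically to
$GL_2(\Z_p)$, which gives a representation $\rho_0$ of determinant $[\chi]^k$. The lift
$\eta^{k/2}\rho_0$ has the required properties unless $v=p$ and $k$ is odd.

In that remaining case $\rhob|_{G_p}$ is tame. So $\rho_0(I_p)$ is generated by one matrix
$x$, which $\rho_0(\sigma_p)$ conjugates to $x^p$. The reduction $\overline x$ is
semisimple. It is not scalar, because $k$ is odd and so $\det\overline x$ is not a square.
If its eigenvalues were in $\F_p$ we would have $\overline x^p=\overline x$, and its
eigenlines would be $G_p$-stable. Hence $\F_p[\overline x]$ is a field of order $p^2$. We may
thus identify $\Z_p[x]$ with the ring ${\cal O}$ of Fact~\ref{hodge}(b), and conjugation
through $\rho_0$ is then the Galois action on ${\cal O}$.

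Let $\theta:G_K\rightarrow1+p{\cal O}$ be the pro-$p$ part of $\psi$. It is equivariant and
$[K:\Q_p]$ is prime to $p$, so by inflation--restriction it extends to a cocycle
$\theta:G_p\rightarrow1+p{\cal O}$. Then $\theta^k\rho_0$ is a homomorphism that reduces to
$\rhob|_{G_p}$. The pro-$p$ characters $\det\theta$ and $\eta$ agree on $G_K$, hence on
$G_p$, so $\theta^k\rho_0$ has determinant $\epsilon^k$. It agrees with $\psi^k$ on an open
subgroup, and is therefore potentially crystalline.
\hfill$\square$

\section*{References}

\noindent [F] Fontaine, J.-M., {\it Sur certains types de repr\'esentations $p$-adiques du
groupe de Galois d'un corps local; construction d'un anneau de Barsotti--Tate}, Ann. of
Math. 115 (1982), 529--577.

\vspace{3mm}

\noindent [FKP1] Fakhruddin, N., Khare, C., Patrikis, S., {\it Relative deformation theory,
relative Selmer groups, and lifting irreducible Galois representations}, Duke Math. J. 170
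(2021); arXiv:1904.02374.

\vspace{3mm}

\noindent [FKP2] Fakhruddin, N., Khare, C., Patrikis, S., {\it Lifting and automorphy of
reducible mod $p$ Galois representations over global fields}, Invent. Math. 228 (2022);
arXiv:2008.12593.

\vspace{3mm}

\noindent [HR] Hamblen, S., Ramakrishna, R., {\it Deformations of certain reducible Galois
representations, II}, Amer. J. Math. 130 (2008), 913--944.

\vspace{3mm}

\noindent [KLR] Khare, C., Larsen, M., Ramakrishna, R., {\it Constructing semisimple
$p$-adic Galois representations with prescribed properties}, Amer. J. Math. 127 (2005),
709--734; arXiv:math/0309283.

\vspace{3mm}

\noindent [KLR2] Khare, C., Larsen, M., Ramakrishna, R., {\it Transcendental $\ell$-adic
Galois representations}, Math. Res. Lett. 12 (2005); arXiv:math/0404254.

\vspace{3mm}

\noindent [L] Luo, Y., {\it Lifting mod $p$ Galois representations over global fields},
preprint, arXiv:2612.44356.

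\vspace{3mm}

\noindent [LT] Lubin, J., Tate, J., {\it Formal complex multiplication in local fields},
Ann. of Math. 81 (1965), 380--387.

\vspace{3mm}

\noindent [Mi] Milne, J.~S., {\it Arithmetic duality theorems}, second edition, BookSurge,
2006.

\vspace{3mm}

\noindent [PR] Perrin-Riou, B., {\it Repr\'esentations $p$-adiques ordinaires}, in
`P\'eriodes $p$-adiques', Ast\'erisque 223 (1994).

\vspace{3mm}

\noindent [R1] Ramakrishna, R., {\it Lifting Galois representations}, Invent. Math. 138
(1999), 537--562.

\vspace{3mm}

\noindent [R2] Ramakrishna, R., {\it Deforming Galois representations and the conjectures of
Serre and Fontaine--Mazur}, Ann. of Math. 156 (2002), 115--154.

\vspace{3mm}

\noindent [SW] Schmidt, A., Wingberg, K., {\it \v{S}afarevi\v{c}'s theorem on solvable groups
as Galois groups}, arXiv:math/9809211.

\end{document}
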